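\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\title[A short proof of multiple mixing]{A short proof of multiple mixing for smooth area-preserving flows on higher genus surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kanigowski, Ku\l{}aga-Przymus and Ulcigrai that typical locally Hamiltonian flows with a periodic component are mixing of all orders on their minimal components. The proof does not assume mixing, which it obtains as the first step of an induction, and it uses no Ratner-type property. We show that, in the special flow representation, a single horizontal translation shears almost the whole space by the same amount, so that Marcus' argument for horocycle flows applies. The result for special flows holds over almost every interval exchange transformation, for every location of the singularities of the roof.
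\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the mixing properties of smooth area-preserving flows on surfaces. Its purpose is to derive mixing of all orders for these flows, in a few pages, from the classical ergodic theory of interval exchange transformations.

\subsection{Locally Hamiltonian flows}
Let $S$ be a closed connected orientable surface of genus $g\geq1$ with a smooth area form. A smooth area-preserving flow on $S$ is also called \emph{locally Hamiltonian}. If its fixed points are non-degenerate, $S$ splits into finitely many \emph{periodic components}, filled by closed orbits, and \emph{minimal components}. On a minimal component the flow is isomorphic to a special flow over an interval exchange transformation (IET), and the saddles produce logarithmic singularities of the roof. When there are periodic components, these singularities are generically \emph{asymmetric}. Definitions are given in Section~\ref{sec:background}.

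\subsection{Mixing and multiple mixing}
A flow $(\varphi_t)_{t\in\R}$ preserving a probability measure $\mu$ is \emph{mixing of order $k$} if, for all bounded measurable functions $F_1,\dots,F_k$,
\[
\int \prod_{i=1}^k F_i\circ\varphi_{t_i}\ud\mu\longrightarrow\prod_{i=1}^k\int F_i\ud\mu
\qquad\text{as }\min_{i}\,(t_{i+1}-t_i)\to\infty .
\]
The case $k=2$ is \emph{mixing}. Rokhlin \cite{Ro} asked whether mixing implies mixing of all orders.

Arnold \cite{Ar} raised the question of mixing for the minimal component of a locally Hamiltonian flow on the torus. It was answered by Sinai and Khanin \cite{SK}, whose result was improved by Kochergin \cite{Ko}. Over typical IETs, mixing was proved by Ulcigrai \cite{Ul} for one asymmetric singularity and by Ravotti \cite{Ra} for several. Multiple mixing was established by Fayad and Kanigowski \cite{FK} for a class of flows on the torus, and then by Kanigowski, Ku\l{}aga-Przymus and Ulcigrai in every genus. Their main theorem, which we prove again here, is the following.

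\begin{thm}[\cite{KKU}]\label{thm:main}
Let $g\geq 1$. Among the locally Hamiltonian flows on a surface of genus $g$ that have non-degenerate fixed points and a periodic component, there is an open and dense set in which almost every flow is mixing of all orders on each of its minimal components.
\end{thm}

As in \cite{KKU}, this follows from a statement about special flows. \emph{Almost every IET} means every irreducible permutation and Lebesgue almost every length vector.

\begin{thm}\label{thm:special}
For almost every IET $T$ and every roof function $f$ with asymmetric logarithmic singularities (Definition~\ref{def:log}), the special flow over $T$ under $f$ is mixing of all orders.
\end{thm}

This is slightly more general than \cite[Theorem 1.2]{KKU}: the roof need only be $\mathcal C^1$ away from its singularities, and these need not lie at the discontinuities of $T$. Over rotations the proof gives an explicit condition. Recall that an irrational $\alpha$ is of \emph{Roth type} if the denominators of its convergents satisfy $\log q_{n+1}/\log q_n\to1$.

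\begin{cor}\label{cor:rot}
If $\alpha$ is of Roth type, the special flow over the rotation by $\alpha$ under any roof with asymmetric logarithmic singularities is mixing of all orders, wherever the singularities are located.
\end{cor}

\subsection{Earlier proofs and shearing}
We know of three routes to Theorem~\ref{thm:main}. The original one \cite{KKU} establishes the switchable Ratner property, under a Diophantine condition whose full measure rests on the exponential tail estimates of \cite{AGY}. Kanigowski and Ravotti \cite{KR} show instead that mixing flows which are \emph{locally uniformly shearing} are mixing of all orders, and that the flows of \cite{Ul,Ra} are of this kind. Finally, a recent preprint \cite{OAI} announces a positive answer to Rokhlin's question for every invertible transformation, which can be applied to the time-one map. Each of these routes adds a substantial argument to the mixing theorem of \cite{Ul,Ra}. That theorem in turn depends on delicate pointwise estimates for the Birkhoff sums of $f'$ and $f''$.

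We use none of these results. Besides the ergodic theorems and the special flow representation, our only inputs are the Masur--Veech theorem and the basic properties of Zorich's induction, stated in Section~\ref{sec:RV}. We do not recover the switchable Ratner property of \cite{KKU}, its consequences for joinings, or the mixing rates of \cite{Ra}.

The passage from shearing to multiple mixing (Proposition~\ref{prop:criterion}) is not new. It is the argument of Marcus \cite{Mar} for horocycle flows, in the limiting form used by Ryzhikov \cite{Ry91} (see also \cite[Section 2]{Ry24}). It is very close to the criterion for \emph{globally} uniformly shearing flows in \cite[Section 3]{KR}, which is applied there to time-changes of unipotent flows. Our contribution is to show that the surface flows of Theorem~\ref{thm:main} also shear globally, provided that one asks only for convergence in measure, and that this has a short proof. The underlying growth rate $n\log n$ for the Birkhoff sums of $f'$ is the one found in \cite{SK,Ko,Ul,Ra}. For the function $1/x$ over rotations of Roth type, the corresponding weak law of large numbers was proved by Auer and Schindler \cite{AS}.

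\subsection{Outline and structure of the paper}
Take two points of the special flow at horizontal distance $h=s/(t\log t)$. After time $u\leq t$, one is ahead of the other by a difference $S_nf(x+h)-S_nf(x)$ of Birkhoff sums, where $n\approx u$. Since horizontal translation preserves area, it is enough to know this difference for most $x$, and an $L^1$ estimate will do.

This is the source of the simplification. Near a singularity $f'$ behaves like $1/x$, and every dyadic scale between $h$ and $1$ contributes the same amount to its integral. The scales below $t^{-1+\vep}$, where pointwise estimates are difficult, therefore carry only a proportion of about $\vep$ of the $L^1$ norm, and can be discarded. At the larger scales, every orbit of length $t$ is equidistributed. It follows that the difference is close to a fixed multiple of $su/t$ for most $x$. Averaging over $s$ then gives mixing of all orders.

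\smallskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:background} contains definitions and the classical results we use. The equidistribution statement is proved in Section~\ref{sec:EC} and the estimate on Birkhoff sums in Section~\ref{sec:BS}. In Section~\ref{sec:proof} we deduce the results stated above.

\section{Background material}\label{sec:background}

\subsection{Special flows over IETs}
Let $I=[0,1)$. We write $|A|$ for the Lebesgue measure of $A\subset I$. An IET $T=(\lambda,\pi)$ cuts $I$ into $d\geq2$ half-open intervals $I_\alpha$ of lengths $\lambda_\alpha$ and rearranges them by translations according to the permutation $\pi$. The Birkhoff sums of a function $\psi$ are $S_n\psi=\sum_{i=0}^{n-1}\psi\circ T^i$, with $S_0\psi=0$.

Let $f$ be an integrable function on $I$ with $\inf f>0$, and let $X_f=\{(x,y):x\in I,\ 0\leq y<f(x)\}\subset\R^2$. The \emph{special flow} over $T$ under $f$ is given for $u\geq0$ by
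\begin{equation}\label{eq:flow}
\varphi_u(x,y)=\bigl(T^nx,\ y+u-S_nf(x)\bigr),
\end{equation}
where $n\geq0$ is the unique integer for which the right-hand side belongs to $X_f$. It preserves the normalized Lebesgue measure $\mu$ on $X_f$, and it is ergodic if $T$ is.

\begin{defn}\label{def:log}
A function $f$ with $\inf f>0$ has \emph{logarithmic singularities} if there is a finite set $\Sigma\subset[0,1]$ containing $0$ and $1$ such that $f$ is $\mathcal C^1$ on $[0,1]\setminus\Sigma$ and the one-sided limits
\[
C_p^\pm=\lim_{x\to p^\pm}(p-x)f'(x),\qquad p\in\Sigma,
\]
exist and are finite. We set $C_0^-=C_1^+=0$. The singularities are \emph{asymmetric} if
\[
C:=\sum_{p\in\Sigma}(C_p^+-C_p^-)\neq0 .
\]
\end{defn}

Such a function is integrable. In \cite{KKU} it is required that $(x-p)^2f''(x)\to C_p^\pm$, which implies our condition, with the same constants, by l'H\^opital's rule. Adding a point to $\Sigma$ does not change $C$, so we always assume that $\Sigma$ contains the discontinuities of $T$.

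\subsection{Locally Hamiltonian flows and their representation}
Contracting the area form with the generating vector field identifies locally Hamiltonian flows with smooth closed $1$-forms $\eta$, and this defines their topology. We consider forms with non-degenerate zeros. \emph{Almost every} refers to the pull-back of the Lebesgue measure class by the periods of $\eta$ on a basis of the homology of $S$ relative to the zeros of $\eta$.

As in \cite{KKU}, the flows with a periodic component are understood to be those in the open set $\mathscr U_{\neg min}$ of flows having a saddle loop homologous to zero; any others form a null set. We use the same geometric reduction as that paper.

\begin{prop}[{\cite[Sections 2 and 3]{Ra}}]\label{prop:reduction}
There is an open and dense set $\mathscr U'\subset\mathscr U_{\neg min}$ with the following property. Let $\mathcal G$ be any set containing almost every IET. Then, for almost every flow in $\mathscr U'$, the restriction to each minimal component is isomorphic to a special flow over some $T\in\mathcal G$ under a roof with asymmetric logarithmic singularities.
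\end{prop}

Here $\mathscr U'$ is defined by the asymmetry condition, and one can prescribe $\mathcal G$ because the lengths of the exchanged intervals occur among the period coordinates.

\subsection{Rauzy--Veech induction}\label{sec:RV}
Fix a Rauzy class of irreducible permutations. Let $\cZ$ be Zorich's acceleration of Rauzy--Veech induction, acting on the IETs with permutation in this class. We need three standard facts; see \cite{Vi} for an exposition of this theory.

\begin{enumerate}
\item[(Z1)] For almost every $T$ there are nested intervals $I^{(k)}=[0,\ell_k)$, with $\ell_0=1$ and $\ell_{k+1}<\ell_k$, such that the first return map of $T$ to $I^{(k)}$, rescaled to unit length, is $\cZ^kT$. On each of the $d$ exchanged intervals $I^{(k)}_\alpha$ the return time is a constant $r^{(k)}_\alpha$. The \emph{floors} $T^iI_\alpha^{(k)}$, $0\leq i<r_\alpha^{(k)}$, are intervals and partition $I$. The floors with a given $\alpha$ form a \emph{tower}.

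\item[(Z2)] (Zorich \cite{Zo}.) The map $\cZ$ preserves an ergodic probability measure $\nu$ equivalent to Lebesgue measure, and $\log(1/\ell_1)$ is $\nu$-integrable.\footnote{Integrability is proved in \cite{Zo} for the logarithm of the norm of the matrix that expresses the old lengths in terms of the new ones. This norm bounds $1/\ell_1$.}

\item[(Z3)] (Masur \cite{Mas}, Veech \cite{Ve}.) Almost every IET is uniquely ergodic. Consequently, for almost every IET, $\frac1nS_n\one_{I_\alpha}\to\lambda_\alpha$ uniformly on $I$, for each $\alpha$.\footnote{For almost every IET, splitting the points on the orbits of the discontinuities gives a minimal homeomorphism of a Cantor set in which the $I_\alpha$ are clopen \cite{Ke}. Its invariant measures have no atoms, so it is uniquely ergodic when $T$ is.}
\end{enumerate}

\section{An equidistribution condition for IETs}\label{sec:EC}

The only property of the base that we need is that orbits of length $n$ are equidistributed down to the scale $n^{-1+\vep}$.

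\begin{defn}
An IET $T$ satisfies the \emph{Equidistribution Condition} (EC) if for every $\vep>0$ there is $K$ such that, for all $n\geq0$, all $x\in I$ and all intervals $J\subset I$,
\begin{equation}\label{eq:EC}
\bigl|S_n\one_J(x)-n|J|\bigr|\leq\vep n|J|+Kn^\vep .
\end{equation}
\end{defn}

The EC implies that $\frac1nS_n\one_J\to|J|$ for every interval $J$, and hence that $T$ is ergodic.

\begin{prop}[full measure of the EC]\label{prop:EC}
Almost every IET satisfies the EC.
\end{prop}

\begin{proof}
Fix $\vep\in(0,1/4)$. We write $(1\pm\vep)b$ for a number between $(1-\vep)b$ and $(1+\vep)b$.

\emph{Step 1: choice of an induction time.} Let $Y_N$ be the set of IETs $(\lambda,\pi)$ for which every orbit segment of length $N$ visits each $I_\alpha$ a number of times equal to $(1\pm\vep)N\lambda_\alpha$. By (Z3) we can fix $N$ with $\nu(Y_N)>0$. Let $k_1<k_2<\cdots$ be the times $k$ at which $\cZ^kT\in Y_N$. Since $\ell_k(T)=\prod_{i<k}\ell_1(\cZ^iT)$, the ergodic theorem and (Z2) give, for almost every $T$,
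\[
\frac{k_j}{j}\to\frac1{\nu(Y_N)},\qquad \frac1k\log\frac1{\ell_k}\to\int\log\frac1{\ell_1}\ud\nu\in(0,\infty).
\]
Therefore $\log\ell_{k_{j+1}}/\log\ell_{k_j}\to1$. So for every large $n$ there is $k$ such that $\cZ^kT\in Y_N$ and $\ell:=\ell_k$ satisfies
\begin{equation}\label{eq:scale}
n^{-1+\vep/2}\leq\ell\leq n^{-1+\vep}.
\end{equation}

\emph{Step 2: counting visits.} Cut the two-sided orbit of $x$ into \emph{blocks} at every $N$-th visit to $I^{(k)}$. A block consists of $N$ complete passages through towers of step $k$, in the order given by an orbit segment of $\cZ^kT$. Since $\cZ^kT\in Y_N$, it passes $(1\pm\vep)N|I_\alpha^{(k)}|/\ell$ times through the tower over $I_\alpha^{(k)}$. Put $M=N/\ell$. Summing over floors, we see that a block visits any union of floors $A$ a number of times equal to $(1\pm\vep)M|A|$.

In particular, a block has length at most $2M$, which is $o(n)$ by \eqref{eq:scale}. Thus the segment $x,\dots,T^{n-1}x$ contains $m$ complete blocks and is covered by $m+2$ blocks, where $m\to\infty$ with $n$, uniformly in $x$. We obtain
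\[
(1-\vep)\,mM|A|\leq S_n\one_A(x)\leq(1+\vep)(m+2)M|A|.
\]
For $A=I$ the middle term is $n$. Dividing the inequalities for $A$ by those for $I$ gives $S_n\one_A(x)=(1\pm3\vep)n|A|$ for all large $n$.

Floors are intervals of length at most $\ell$. Hence any interval $J$ lies between two unions of floors whose measures differ by at most $2\ell$, and by \eqref{eq:scale}
\[
\bigl|S_n\one_J(x)-n|J|\bigr|\leq3\vep n|J|+4n\ell\leq 3\vep n|J|+4n^\vep .
\]
The finitely many remaining values of $n$ are absorbed by the constant $K$. Letting $\vep\to0$ along a sequence completes the proof.
\end{proof}

\section{Birkhoff sums of the roof function}\label{sec:BS}

We now compare the Birkhoff sums of the roof at two nearby points.

\begin{prop}\label{prop:BS}
Let $T$ satisfy the EC and let $f$ have logarithmic singularities, with $C$ as in Definition~\ref{def:log}. Fix $s>0$ and put $h=s/(t\log t)$. There are sets $E_t\subset[0,1-h)$ with $|E_t|\to1$ as $t\to\infty$ such that, uniformly for $x\in E_t$ and $0\leq n\leq2t$,
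\[
T^n(x+h)=T^nx+h,\qquad S_nf(x+h)-S_nf(x)=-Cs\,\frac nt+o(1).
\]
\end{prop}

\begin{proof}
Let $\rho(x)$ be the distance from $x$ to $\Sigma$, and let $D=\{x\in I:\rho(x)\geq2h\}$. Define
\[
f_h(x)=\frac{f(x+h)-f(x)}{h}\quad\text{for }x\in D,\qquad f_h(x)=0\quad\text{otherwise}.
\]
Outside a set of $x$ of measure $O(th)=o(1)$, we have $T^ix\in D$ for all $0\leq i\leq 2t$. For such $x$ the intervals $[T^ix,T^ix+h]$ avoid $\Sigma$, so for $n\leq 2t$
\[
T^n(x+h)=T^nx+h,\qquad S_nf(x+h)-S_nf(x)=h\,S_nf_h(x).
\]
By Markov's inequality, it is therefore enough to prove that
\begin{equation}\label{eq:weaklaw}
\int_I\ \max_{0\leq n\leq2t}\bigl|S_nf_h(x)+Cn\log t\bigr|\ud x=o(t\log t).
\end{equation}
Fix $\vep\in(0,1/2)$. In what follows $t$ is large in terms of $\vep$, $s$, $T$ and $f$, while the implied constants depend only on $f$ and $\Sigma$.

\emph{Step 1: discarding the small scales.} Let
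\[
w(x)=\sum_{p\in\Sigma,\ p<x}\frac{C_p^+}{p-x}+\sum_{p\in\Sigma,\ p>x}\frac{C_p^-}{p-x}.
\]
Then $|w'|=O(\rho^{-2})$, and by Definition~\ref{def:log} we have $|f'-w|\leq\vep/\rho+K_\vep$ for some constant $K_\vep$. If $x\in D$, then $f_h(x)=f'(\xi)$ for some $\xi\in[x,x+h]$, and $\rho\geq\rho(x)/2$ on this interval. Hence $|f_h-w|\leq2\vep/\rho+K_\vep+O(h/\rho^2)$ on $D$. Since $\int_D\rho^{-1}=O(\log t)$ and $\int_Dh\rho^{-2}=O(1)$, we get
\[
\|f_h-w\one_D\|_1=O(\vep\log t).
\]
Next we truncate $w$. For $x\in I$, let $\psi_p^\pm(x)=1/|x-p|$ if $\pm(x-p)\geq t^{-1+2\vep}$, and let $\psi_p^\pm(x)=0$ otherwise. Set
\[
\widetilde w=\sum_{p\in\Sigma}\bigl(C_p^-\psi_p^--C_p^+\psi_p^+\bigr).
\]
The terms of $w\one_D$ and $\widetilde w$ that correspond to $p$ can differ in two places. One is the set $2h\leq|x-p|<t^{-1+2\vep}$, on which $1/|x-p|$ has integral $O(\vep\log t)$. The other is $I\setminus D$, on which $\psi_p^\pm$ has integral $O(ht)=o(1)$. Thus
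\begin{equation}\label{eq:L1}
\|f_h-\widetilde w\|_1=O(\vep\log t).
\end{equation}

\emph{Step 2: the large scales.} Let $\psi$ be one of the functions $\psi_p^\pm$, other than $\psi_0^-=\psi_1^+=0$. Then $0\leq\psi\leq t^{1-2\vep}$ and $\int\psi=(1-2\vep)\log t+O(1)$. Each set $\{\psi>y\}$ is an interval. Apply \eqref{eq:EC} to this interval and integrate over $0\leq y\leq t^{1-2\vep}$ to obtain
\[
\Bigl|S_n\psi(x)-n\int\psi\Bigr|\leq\vep n\int\psi+Kn^\vep t^{1-2\vep}.
\]
So $S_n\psi(x)=n\log t+O(\vep t\log t)$ for all $x\in I$ and $n\leq2t$, and consequently
\[
S_n\widetilde w(x)=-Cn\log t+O(\vep t\log t).
\]
Finally, $\max_{n\leq2t}|S_n(f_h-\widetilde w)|\leq S_{\lfloor2t\rfloor}|f_h-\widetilde w|$. By \eqref{eq:L1} and the invariance of Lebesgue measure, the right-hand side has integral $O(\vep t\log t)$. As $\vep$ is arbitrary, \eqref{eq:weaklaw} follows.
\end{proof}

\section{Proof of multiple mixing}\label{sec:proof}

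\subsection{Shearing implies mixing of all orders}
Let $(\varphi_t)_{t\in\R}$ be a measurable flow preserving a probability measure $\mu$. The following property is an asymptotic substitute for the commutation relation between the geodesic and horocycle flows.

\begin{defn}\label{def:shear}
The flow \emph{shears with rate $c\in\R$} if for every $s>0$ there are measure-preserving maps $R_t$, defined for large $t$, such that for every bounded measurable $F$
\begin{equation}\label{eq:shear}
\bigl\|F\circ\varphi_u\circ R_t-F\circ\varphi_{u+cas}\bigr\|_1\to0
\end{equation}
along all sequences of pairs $(u,t)$ with $0\leq u\leq t$, $t\to\infty$ and $u/t\to a$.
\end{defn}

\begin{prop}[after \cite{Mar,Ry91,KR}]\label{prop:criterion}
An ergodic flow that shears with rate $c\neq0$ is mixing of all orders.
\end{prop}

\begin{proof}
Mixing of order $1$ is trivial. Let $k\geq2$ and assume mixing of all orders less than $k$. Take real functions $F_1,\dots,F_k$, and a sequence of tuples $0=t_1<\dots<t_k=t$ whose gaps tend to infinity. By the inductive hypothesis we may subtract from $F_k$ its mean. After scaling, we may thus assume that $\int F_k\ud\mu=0$ and $|F_i|\leq1$ for all $i$. We must show that
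\[
Q:=\int\prod_{i=1}^kF_i\circ\varphi_{t_i}\ud\mu\to0 .
\]
Passing to a subsequence, we may assume that $t_i/t\to a_i$ for each $i$, so that $0=a_1\leq\dots\leq a_k=1$. Put
\[
H_s=\prod_{i=2}^kF_i\circ\varphi_{t_i+ca_is}.
\]
Fix $s>0$. Composing the integrand of $Q$ with $R_t$ does not change $Q$. Applying \eqref{eq:shear} to each factor, and recalling that $t_1=a_1=0$, we get $Q=\int F_1H_s\ud\mu+o(1)$. Now fix $L>0$ and average over $s\in[0,L]$. By dominated convergence and the Cauchy--Schwarz inequality,
\[
\limsup Q^2\leq\limsup\Bigl\|\frac1L\int_0^LH_s\ud s\Bigr\|_2^2=\limsup\frac1{L^2}\int_0^L\!\!\int_0^L\langle H_s,H_{s'}\rangle\ud s\ud s'.
\]
For fixed $s$ and $s'$, the inner product $\langle H_s,H_{s'}\rangle$ is a correlation, at the times $t_2,\dots,t_k$, of the $k-1$ fixed functions $(F_i\circ\varphi_{ca_is})(F_i\circ\varphi_{ca_is'})$. The inductive hypothesis and dominated convergence give
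\begin{equation}\label{eq:double}
\limsup Q^2\leq\frac1{L^2}\int_0^L\!\!\int_0^L\prod_{i=2}^k\bigl\langle F_i\circ\varphi_{ca_is},F_i\circ\varphi_{ca_is'}\bigr\rangle\ud s\ud s'.
\end{equation}

It remains to let $L\to\infty$. If $k=2$, the right-hand side of \eqref{eq:double} equals $\|\frac1L\int_0^LF_2\circ\varphi_{cs}\ud s\|_2^2$, which tends to $0$ by the mean ergodic theorem. So the flow is mixing. If $k>2$, the integrand is bounded in absolute value by $|\langle F_k\circ\varphi_{c(s-s')},F_k\rangle|$. This tends to $0$ as $|s-s'|\to\infty$ by mixing, so the right-hand side again tends to $0$.
\end{proof}

\subsection{Proof that the EC implies shearing}

\begin{prop}\label{prop:shear}
Let $T$ satisfy the EC, and let $f$ have logarithmic singularities and $\int f=1$. Then the special flow over $T$ under $f$ shears with rate $C$.
\end{prop}

\begin{proof}
Fix $s>0$, and let $h$ and $E_t$ be as in Proposition~\ref{prop:BS}. Set $R_t(x,y)=(x+h,y)$ whenever both points lie in $X_f$. This is a measure-preserving bijection between two subsets of $X_f$ whose measure tends to $1$. Their complements have equal measure, so we can extend it to a measure-preserving map $R_t$ of $X_f$; the choice of extension does not matter.

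Let $0\leq u\leq t$, $t\to\infty$ and $u/t\to a$. Put $v=u+Cas$. Then $v/t\to a$, and $v\geq0$ for large $t$. For $z=(x,y)\in X_f$, write
\[
\varphi_v(z)=\bigl(T^nx,\ y+v-S_nf(x)\bigr)
\]
as in \eqref{eq:flow}, so that $n=n(z)$ satisfies $S_nf(x)\leq y+v<S_{n+1}f(x)$. Since $T$ is ergodic and $\int f=1$, the ergodic theorem shows that $n/t\to a\leq1$ for almost every $z$. Also, the law $f(x)\ud x$ of the first coordinate is absolutely continuous. Hence, on a set of $z$ whose measure tends to $1$, we have $n\leq2t$, $x\in E_t$ and $R_tz=(x+h,y)$.

On this set consider, with the same $n$, the point
\[
z^*=\bigl(T^n(x+h),\ y+u-S_nf(x+h)\bigr)\in\R^2 .
\]
By Proposition~\ref{prop:BS},
\[
z^*-\varphi_v(z)=\Bigl(h,\ Cs\Bigl(\frac nt-a\Bigr)+o(1)\Bigr),
\]
which tends to $0$ in measure. The point $\varphi_v(z)$ has law $\mu$, and $\mu$-almost every point is interior to $X_f\subset\R^2$. Therefore $z^*\in X_f$ on a set whose measure tends to $1$. On that set $z^*=\varphi_u(R_tz)$, by \eqref{eq:flow}.

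We have shown that $\varphi_u\circ R_t-\varphi_v\to0$ in measure. This gives \eqref{eq:shear} when $F$ is bounded and uniformly continuous. Such functions are dense in $L^1(\mu)$, and both maps preserve $\mu$, so \eqref{eq:shear} holds in general.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
By Proposition~\ref{prop:EC}, it suffices to treat an IET $T$ that satisfies the EC. Let $f$ have asymmetric logarithmic singularities. Multiplying $f$ by a positive constant preserves asymmetry and only rescales time, so we may assume that $\int f=1$. The special flow is ergodic because $T$ is, and it shears with rate $C\neq0$ by Proposition~\ref{prop:shear}. By Proposition~\ref{prop:criterion}, it is mixing of all orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:reduction}, taking for $\mathcal G$ the full measure set of IETs given by Theorem~\ref{thm:special}. Mixing of all orders is invariant under isomorphism, so almost every flow in $\mathscr U'$ has this property on each of its minimal components.
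\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rot}]
For a rotation of Roth type and any $\vep>0$, one has $|S_n\one_J(x)-n|J||=O(n^\vep)$ uniformly in $x$ and $J$ \cite[Chapter 2, Theorem 3.2]{KN}. So the rotation, viewed as an exchange of two intervals, satisfies the EC, and the proof of Theorem~\ref{thm:special} applies.
\end{proof}

\end{document}
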